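# The Decidability Frontier of Polymorphic Composition with Intersection Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Composition synthesis with intersection types is usually made decidable by bounding the level of the types that instantiate polymorphic components. We study when this bound can be dropped. Without it, we show, it is undecidable whether one fixed component applied to another fixed component has a given type. A single reduction proves this for a range of subtyping theories, from BCD to semantic subtyping. For polymorphic set-theoretic types, we also show that typability of one application is undecidable, even for a fixed first-order function with one type variable and a monomorphic argument. This refutes the expectation of Castagna, Nguyen, Xu and Abate (2015) that inference of type substitutions is decidable.

We complement these results with algorithms that need no level bound. Checking a composition is PSPACE-complete if no variable lies to the left of two arrows. It is decidable for all repositories if the arrows in instantiations take their arguments from a finite set. Neither threshold can be raised to the next natural class. Finally, synthesis of mixin chains with semantic types is decidable for non-erasing mixins and undecidable in general.

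## 1. Introduction

Intersection types [BCD83] let a component have several types at once, and type schemes let it have infinitely many. Combinatory logic synthesis uses both. A library is a repository $\Delta$ of combinators with schematic intersection types, and a solution to a specification $\tau$ is an applicative term $E$ with $\Delta\vdash E:\tau$. Bessai et al. [BCD+18] showed how to present classes and mixins in this form. Records and semantic annotations such as $\mathsf{Enc}(\alpha)$ are encoded by unary constructors.

Since inhabitation is undecidable, the existing theory allows only types of level (depth) at most $k$ to be substituted for variables. Inhabitation is then $(k+2)$-EXPTIME-complete [DMRU12, BCD+18]. However, a negative answer for $k$ says nothing about $k+1$. Bessai et al. compute a sufficient $k$ for mixins whose variables only pass record fields through. They give no such bound for semantic types, whose further study they propose.

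The most basic question about removing the bound is whether a *given* composition can be checked against its specification. If it can, synthesis can search by program size instead of by level. For simple types this is a unification problem. With intersection types, each occurrence of a combinator may be used at any finite number of instances. Already for one application, with function type $\varphi$ and argument type $\rho$, one must find finite sets $\mathcal S,\mathcal S'$ of substitutions such that

$$\bigcap_{S\in\mathcal S}S(\varphi)\ \le\ \Big(\bigcap_{S\in\mathcal S'}S(\rho)\Big)\to\tau. \tag{1}$$

The same inequality is the core of local type inference for set-theoretic types, which underlie CDuce and type checkers for Elixir and Erlang [LN26]. Castagna et al. [CNXA15] solve (1) when the numbers of instances are given, and obtain a semi-decision procedure by increasing these numbers. They leave decidability open and expect it to hold. To our knowledge the question has remained open.

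We prove that (1) is undecidable in both settings, and we identify the conditions under which the level bound can nevertheless be removed.

### 1.1. Contributions

- Problem (1) is undecidable for fixed $\varphi$ and $\rho$, in every subtyping theory that has the basic arrow laws and a model of finite relations (Theorem 4.3).
- Inference of type substitutions for set-theoretic types is undecidable. This holds without unions, negations or recursive types in the input. It also holds for a first-order function and a monomorphic argument (Theorem 6.2).
- The latter problem becomes decidable when the argument ranges over lists of finitely many constants (Theorem 6.3).
- Checking compositions without a level bound is PSPACE-complete if no variable lies to the left of two arrows (Theorem 5.2). It is decidable for all repositories if instantiations use finitely many arrow arguments (Theorem 5.3).
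- Mixin chain synthesis, with no bound on level or length, is decidable for a class of repositories that contains the examples of [BCD+18]. It is undecidable without that restriction (Theorem 5.4).

### 1.2. Organization

Section 2 discusses earlier work. Section 3 defines the logic and its paths. Section 4 gives the main reduction, and Section 5 gives the decision procedures. Section 6 treats set-theoretic types, and Section 7 concludes.

## 2. Related Work

### 2.1. Instantiation in Combinatory Logic

Undecidability of inhabitation relative to a set of axiom schemes goes back to Linial and Post [LP49]. Rehof [Reh13] presents it as a simulation of counter machines, and the negative half of Theorem 5.4 adapts this idea to mixins. Our paths are a variant of those in [DMRU12, BCD+18].

Type checking over a complete basis of combinators is undecidable because it simulates intersection typing of $\lambda$-terms [DH92]. That argument ranges over all terms, whereas we fix a term with two leaves. Allowing only one instance per occurrence leads to intersection type unification [DMR17]. That is a different problem, and our results do not depend on it.

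The closest precedent for our reduction is the work of Terauchi and Aiken [TA06]. They reduce boundedness of Turing machines to typability with rank-2 intersection types and polymorphic recursion. We share the idea that a finite typing must describe a bounded computation, but our terms contain no recursion or abstraction. Our positive Theorem 5.3 represents finite sets of reversed words in a tree, as Baader and Narendran [BN01] do for unification in description logic.

### 2.2. Instantiation in Set-Theoretic Type Systems

Semantic subtyping is due to Frisch, Castagna and Benzaken [FCB08], and its polymorphic extension to Castagna and Xu [CX11]. Solving subtyping constraints by one substitution, called *tallying*, is decidable [CNXA15]. Reconstruction of types for unannotated programs is known to be incomplete, in part because of polymorphic recursion [CLN24]. Our problem arises even when every function has a declared type.

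Our decidable case uses explorable automata [HIK26], whose theory builds on population control [BDG+19].

## 3. Combinatory Logic without a Level Bound

### 3.1. Types and Type Assignment

We use the types of [BCD+18].

**Definition 3.1 (Types).** Types are given by
$$\tau ::= a\mid\alpha\mid\omega\mid\tau\to\tau\mid\tau\cap\tau\mid c(\tau),$$
where $a$ is a constant, $\alpha$ a variable and $c$ a constructor. Subtyping is the least preorder in which $\omega$ is greatest, $\cap$ is a greatest lower bound, $\to$ is antitone on the left and monotone on the right, constructors are monotone, and
$$\omega\le\omega\to\omega,\qquad(\sigma\to\tau_1)\cap(\sigma\to\tau_2)\le\sigma\to\tau_1\cap\tau_2,\qquad c(\sigma)\cap c(\tau)\le c(\sigma\cap\tau).$$
We write $=$ for mutual subtyping. A type is *ground* if it has no variables.

**Definition 3.2 (Type assignment).** A repository $\Delta$ assigns types to finitely many combinators. Terms are $E::=C\mid E\,E$. The rules are
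$$\frac{}{\Delta\vdash C:S(\Delta(C))}\qquad\frac{\Delta\vdash E:\sigma\to\tau\quad\Delta\vdash E':\sigma}{\Delta\vdash E\,E':\tau}\qquad\frac{\Delta\vdash E:\sigma\quad\Delta\vdash E:\tau}{\Delta\vdash E:\sigma\cap\tau}\qquad\frac{\Delta\vdash E:\sigma\quad\sigma\le\tau}{\Delta\vdash E:\tau}$$
where $S$ is any substitution.

*Checking* asks whether $\Delta\vdash E:\tau$, given $\Delta$, $E$ and a ground goal $\tau$. *Size-bounded synthesis* asks whether some term with at most $n$ combinator occurrences has type $\tau$, with $n$ in unary.

**Definition 3.3.** The *degree* of a variable occurrence is the number of arrows that contain it in their left operand. The degree of a type or repository is the largest degree of a variable occurrence in it, or $0$ if there is none.

For a set $\mathcal A$ of ground types, the *$\mathcal A$-types* are given by
$$\tau::=a\mid\omega\mid\tau\cap\tau\mid c(\tau)\mid\sigma\to\tau\qquad(\sigma\in\mathcal A).$$
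The relation $\vdash^{\mathcal A}$ permits only substitutions by $\mathcal A$-types.

For example, the encryption mixin of [BCD+18],
$$(\mathrm{String}\to\mathit{rec}(\mathit{get}(\mathrm{String}\cap\alpha)))\to\mathrm{String}\to\mathit{rec}(\mathit{get}(\mathrm{String}\cap\mathsf{Enc}(\alpha))),$$
has degree 1. Here $\mathit{rec}$ is the record constructor. The type $(\alpha\to\alpha)\to\alpha\to\alpha$ has degree 2.

Over finitely many symbols, there are finitely many ground types of level below $k$, up to $=$. If $\mathcal A$ represents them all, every ground type of level at most $k$ equals an $\mathcal A$-type. But $\mathcal A$-types have unbounded level even when $\mathcal A=\emptyset$.

*Erasure.* Call a constant or constructor *foreign* if it does not occur in $\Delta$, the goal or $\mathcal A$. In a derivation, replace by $\omega$ every variable, every foreign constant, and every subtype headed by a foreign constructor. This preserves all subtyping axioms and all typing rules. We therefore consider only ground derivations without foreign symbols.

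The rest of this section holds for both $\vdash$ and $\vdash^{\mathcal A}$.

**Lemma 3.4 (Generation).** *Every term has type $\omega$. Moreover:*

1. *$C$ has type $\tau$ iff $\bigcap_{S\in\mathcal S}S(\Delta(C))\le\tau$ for a finite set $\mathcal S$ of permitted substitutions.*
2. *$E\,E'$ has type $\tau$ iff, for some $\sigma$, $E$ has type $\sigma\to\tau$ and $E'$ has type $\sigma$.*

*Proof.* The first claim follows by induction from $\omega\le\omega\to\omega$. The others follow by induction on derivations. For intersection introduction in (2), use $(\sigma_1\to\tau_1)\cap(\sigma_2\to\tau_2)\le\sigma_1\cap\sigma_2\to\tau_1\cap\tau_2$. ∎

### 3.2. Paths and Queries

A *letter* is a constructor $c$ or an *argument* $[\sigma]$. Words of letters act on types by
$$\varepsilon\cdot\tau=\tau,\qquad cu\cdot\tau=c(u\cdot\tau),\qquad[\sigma]u\cdot\tau=\sigma\to u\cdot\tau.$$
An *atom* is a constant or a type $c(\omega)$, which we treat as a single symbol $\hat c$. A *path* is $u\cdot e$, where $e$ is an atom or a variable. Its length is $|u|$. Define
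$$\begin{gathered}\mathbb P(a)=\{a\},\qquad\mathbb P(\alpha)=\{\alpha\},\qquad\mathbb P(\omega)=\emptyset,\qquad\mathbb P(\sigma\cap\tau)=\mathbb P(\sigma)\cup\mathbb P(\tau),\\ \mathbb P(\sigma\to\tau)=[\sigma]\,\mathbb P(\tau),\qquad\mathbb P(c(\tau))=\{\hat c\}\cup c\,\mathbb P(\tau).\end{gathered}$$
Induction on $\tau$ gives $\tau=\bigcap\mathbb P(\tau)$, and
$$\mathbb P(S\tau)=\{S(u)\cdot e\mid u\cdot e\in\mathbb P(\tau),\ e\text{ an atom}\}\ \cup\ \{S(u)\cdot x\mid u\cdot\alpha\in\mathbb P(\tau),\ x\in\mathbb P(S\alpha)\}.\tag{2}$$

Write $u\cdot e\sqsubseteq u'\cdot e'$ if $e$ and $e'$ are the same symbol, $|u|=|u'|$, and at each position $u$ and $u'$ carry either the same constructor, or arguments $[\sigma]$ and $[\sigma']$ with $\sigma'\le\sigma$.

**Lemma 3.5.** *We have $\sigma\le\tau$ iff for every $\pi\in\mathbb P(\tau)$ there is $\pi'\in\mathbb P(\sigma)$ with $\pi'\sqsubseteq\pi$. In particular, for a path $\pi$, we have $\sigma\le\pi$ iff $\pi'\sqsubseteq\pi$ for some $\pi'\in\mathbb P(\sigma)$.*

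*Proof.* Sufficiency follows from $\tau=\bigcap\mathbb P(\tau)$, since $\sqsubseteq$ implies $\le$. For necessity, the stated condition defines a preorder in which $\omega$ is greatest and $\cap$ is a greatest lower bound. It is closed under the variance rules. In each of the three remaining axioms, both sides have the same paths. ∎

An *item* is a term or a ground type. For an item $m$, we write $m:\tau$ for the typing judgment if $m$ is a term, and for $m\le\tau$ if $m$ is a type. The types of an item include $\omega$ and are closed under intersections and supertypes.

A *stack* is a word of constructors and bracketed items. A *realization* of a stack replaces each $[m]$ by some $[\sigma]$ with $m:\sigma$. For a stack $s$ and a ground path $x$, the *query* $m\models s\cdot x$ holds if $m:\bar s\cdot x$ for some realization $\bar s$ of $s$.

**Lemma 3.6.**

1. *$E\,E'\models s\cdot x$ iff $E\models[E']s\cdot x$.*
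2. *$C\models s\cdot x$ iff $S(\Delta(C))\models s\cdot x$ for a single permitted $S$.*
3. *If all items of $s$ are types, then $m\models s\cdot x$ iff $m:s\cdot x$. Hence $m:\tau$ iff $m\models\pi$ for all $\pi\in\mathbb P(\tau)$.*

*Proof.* Part (1) is Lemma 3.4(2). Part (2) follows from Lemmas 3.4(1) and 3.5, because $\bar s\cdot x$ is a path. For (3), the stack realizes itself, and $\bar s\cdot x\le s\cdot x$ for every realization $\bar s$. ∎

## 4. Undecidability of a Single Application

### 4.1. Machines as Types

A deterministic two-stack machine has finitely many instructions $\iota=(p,a,b)\mapsto(q,u,v)$, at most one for each triple $(p,a,b)$. Here $p,q$ are states, $a,b$ are stack symbols, and $u,v$ are words. The instruction takes the configuration $(p,ax,by)$ to $(q,ux,vy)$. Both stacks end in a bottom symbol that is never removed. A configuration is *stuck* if no instruction applies.

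Fix such a machine, with computable initial configurations $\kappa(w)$, that has the following properties.

- There is a configuration $\kappa_+$ that steps to itself. Its state occurs in no other configuration reachable from any $\kappa(w)$.
- The sets $\mathrm{Acc}=\{w\mid\kappa(w)\text{ reaches }\kappa_+\}$ and $\mathrm{Rej}=\{w\mid\kappa(w)\text{ reaches a stuck configuration}\}$ are *recursively inseparable*. That is, no decidable set contains one of them and is disjoint from the other.

Such a machine is obtained by simulating program $w$ on input $w$, entering $\kappa_+$ on output 0 and getting stuck on output 1 [Rog67].

Take the states, the stack symbols and a further symbol $o$ as distinct type constants. For a label $\ell$, let $\langle\ell:\tau\rangle$ stand for $\ell(\tau)$. In a language without constructors, let it stand for $\ell\to\tau$, with $\ell$ a new constant. Define
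$$a::\tau\ \equiv\ \langle\mathit{hd}:a\rangle\cap\langle\mathit{tl}:\tau\rangle,\qquad K(p,\sigma,\tau)\ \equiv\ \langle\mathit{st}:p\rangle\cap\langle\mathit{le}:\sigma\rangle\cap\langle\mathit{ri}:\tau\rangle.$$
Extend $::$ to words by iteration, with $\varepsilon::\tau\equiv\tau$. For an instruction $\iota$ as above and a configuration $(p,x,y)$, put
$$\begin{gathered}\mathrm{pre}_\iota(\sigma,\tau)\equiv K(p,a::\sigma,b::\tau),\qquad\mathrm{post}_\iota(\sigma,\tau)\equiv K(q,u::\sigma,v::\tau),\\ \lceil(p,x,y)\rceil\equiv K(p,x::\omega,y::\omega).\end{gathered}$$
If $\iota$ takes $\kappa=(p,ax,by)$ to $\kappa'$, then
$$\lceil\kappa\rceil\equiv\mathrm{pre}_\iota(x::\omega,y::\omega),\qquad\lceil\kappa'\rceil\equiv\mathrm{post}_\iota(x::\omega,y::\omega).\tag{3}$$

The two fixed types and the goal are
$$\begin{aligned}\mathit{Twice}&\equiv(\alpha\to\alpha)\to\alpha\to\alpha,\\ \mathit{Step}&\equiv\textstyle\bigcap_\iota\big((\mathrm{post}_\iota(\beta,\gamma)\to o)\to\mathrm{pre}_\iota(\beta,\gamma)\to o\big),\\ \tau_w&\equiv(\omega\to o)\to\lceil\kappa(w)\rceil\to o.\end{aligned}$$
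If classes are read as functions from states to objects of type $o$, then $\mathit{Step}$ specifies a mixin that transforms the state, and $\mathit{Twice}$ specifies an operator that repeats a mixin. The type $\mathit{Twice}$ fits any number of repetitions equally well. A successful instantiation of $\alpha$ must therefore be an invariant of the whole run.

### 4.2. The Reduction

We isolate what the reduction needs from subtyping.

**Definition 4.1.** Consider a type language that contains the constructs above, and possibly others. A preorder $\le$ on it is *admissible* if it satisfies two conditions.

**(A1)** On ground types, $\omega$ is greatest, $\cap$ is a greatest lower bound, $\to$ is antitone on the left and monotone on the right, and $(\sigma\to\tau_1)\cap(\sigma\to\tau_2)\le\sigma\to\tau_1\cap\tau_2$.

**(A2)** Types have an interpretation as subsets of a set $D$ such that $\sigma\le\tau$ implies $[\![\sigma]\!]\subseteq[\![\tau]\!]$, $[\![\omega]\!]=D$, and $[\![\sigma\cap\tau]\!]=[\![\sigma]\!]\cap[\![\tau]\!]$. In addition:

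- (a) Each constant $a$ of the encoding has an element $d_a\in[\![a]\!]$ that belongs to no other constant of the encoding.
- (b) Each finite $R\subseteq D\times D$ has an element $\mathrm{fun}(R)$ such that $\mathrm{fun}(R)\in[\![\sigma\to\tau]\!]$ iff $d\in[\![\sigma]\!]$ implies $d'\in[\![\tau]\!]$ for all $(d,d')\in R$.
- (c) Each finite map $r$ from labels to $D$ has an element $\mathrm{rec}(r)$ such that, for $\ell\in\mathrm{dom}(r)$, we have $\mathrm{rec}(r)\in[\![\langle\ell:\tau\rangle]\!]$ iff $r(\ell)\in[\![\tau]\!]$.

If $\langle\ell:\tau\rangle$ is $\ell\to\tau$, then (c) follows from (a) and (b), by taking $\mathrm{rec}(r)=\mathrm{fun}\{(d_\ell,r(\ell))\mid\ell\in\mathrm{dom}(r)\}$.

**Lemma 4.2.** *The subtyping of Definition 3.1 is admissible, with or without constructors.*

*Proof.* Condition (A1) is immediate. Let $D$ be the least set that contains, as three disjoint sorts, the constants, the finite relations on $D$, and the finite maps from constructors to $D$. Put $[\![a]\!]=\{a\}$ and $[\![\alpha]\!]=\emptyset$. Let $[\![c(\tau)]\!]$ consist of the maps whose $c$-entry exists and lies in $[\![\tau]\!]$. Let $[\![\sigma\to\tau]\!]$ consist of all elements except the relations that contain a pair $(d,d')$ with $d\in[\![\sigma]\!]$ and $d'\notin[\![\tau]\!]$. Every subtyping axiom holds as an inclusion, and (a)–(c) hold by construction. ∎

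The same model covers union types with distributivity and the law $(\sigma\to\rho)\cap(\tau\to\rho)\le\sigma\cup\tau\to\rho$. Semantic subtyping is treated in Section 6.

**Theorem 4.3.** *In every admissible theory, the set of $w$ for which (1) is solvable with $\varphi\equiv\mathit{Twice}$, $\rho\equiv\mathit{Step}$ and $\tau\equiv\tau_w$ contains $\mathrm{Acc}$ and is disjoint from $\mathrm{Rej}$. It is therefore undecidable.*

*Proof.* **Suppose $w\in\mathrm{Acc}$.** Let the run be $\kappa_0,\dots,\kappa_n=\kappa_+$, and put $\kappa_{n+1}=\kappa_n$. Define
$$A\equiv\bigcap_{i\le n}(\lceil\kappa_i\rceil\to o).$$
By (3), for each $i\le n$ some ground instance $S_i(\mathit{Step})$ has the component $(\lceil\kappa_{i+1}\rceil\to o)\to\lceil\kappa_i\rceil\to o$. Since $A\le\lceil\kappa_{i+1}\rceil\to o$, we get $S_i(\mathit{Step})\le A\to\lceil\kappa_i\rceil\to o$. Distributivity gives
$$G\equiv\bigcap_{i\le n}S_i(\mathit{Step})\le A\to A.$$
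Moreover $\omega\to o\le A\le\lceil\kappa_0\rceil\to o$, so $A\to A\le\tau_w$. Thus the instance $(A\to A)\to A\to A$ of $\mathit{Twice}$ is a subtype of $G\to\tau_w$.

**Suppose $w\in\mathrm{Rej}$.** Let the run be $\kappa_0,\dots,\kappa_n$, with $\kappa_n$ stuck. Represent stacks and configurations in $D$ by
$$\begin{gathered}\mathrm{val}(\varepsilon)=d_o,\qquad\mathrm{val}(ax)=\mathrm{rec}(\mathit{hd}\mapsto d_a,\ \mathit{tl}\mapsto\mathrm{val}(x)),\\ \mathrm{val}(p,x,y)=\mathrm{rec}(\mathit{st}\mapsto d_p,\ \mathit{le}\mapsto\mathrm{val}(x),\ \mathit{ri}\mapsto\mathrm{val}(y)).\end{gathered}$$
Then $\mathrm{val}(ax)\in[\![b::\sigma]\!]$ iff $a=b$ and $\mathrm{val}(x)\in[\![\sigma]\!]$. It follows that $\mathrm{val}(\kappa)\in[\![\lceil\kappa\rceil]\!]$, and that for arbitrary types $\sigma,\tau$:

$(*)$ If $\mathrm{val}(\kappa)\in[\![\mathrm{pre}_\iota(\sigma,\tau)]\!]$, then $\iota$ takes $\kappa$ to some $\kappa'$, and $\mathrm{val}(\kappa')\in[\![\mathrm{post}_\iota(\sigma,\tau)]\!]$.

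Choose $d_-\notin[\![o]\!]$, which is possible by (a). Put
$$k_i=\mathrm{fun}\{(\mathrm{val}(\kappa_i),d_-)\}\quad(i\le n),\qquad k_{n+1}=\mathrm{fun}(\emptyset).$$
For $i\le n$, we have $k_i\in[\![\sigma\to o]\!]$ iff $\mathrm{val}(\kappa_i)\notin[\![\sigma]\!]$. The element $k_{n+1}$ belongs to every arrow type. Now put
$$g=\mathrm{fun}\{(k_{i+1},k_i)\mid i\le n\},\qquad h=\mathrm{fun}\{(k_{n+1},k_0)\},\qquad f=\mathrm{fun}\{(g,h)\}.$$

*The element $g$ belongs to every instance of $\mathit{Step}$.* Suppose $i\le n$ and $k_i\notin[\![\mathrm{pre}_\iota(\sigma,\tau)\to o]\!]$. Then $\mathrm{val}(\kappa_i)\in[\![\mathrm{pre}_\iota(\sigma,\tau)]\!]$. By $(*)$, we have $i<n$ and $\mathrm{val}(\kappa_{i+1})\in[\![\mathrm{post}_\iota(\sigma,\tau)]\!]$. Hence $k_{i+1}\notin[\![\mathrm{post}_\iota(\sigma,\tau)\to o]\!]$, as required by (b).

*The element $f$ belongs to every instance of $\mathit{Twice}$.* Suppose $g\in[\![\sigma\to\sigma]\!]$. Then $k_{n+1}\in[\![\sigma]\!]$ implies in turn that $k_n,\dots,k_0\in[\![\sigma]\!]$. So $h\in[\![\sigma\to\sigma]\!]$.

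If (1) had a solution, these two facts would give $h\in[\![\tau_w]\!]$. Since $k_{n+1}\in[\![\omega\to o]\!]$, we would get $k_0\in[\![\lceil\kappa_0\rceil\to o]\!]$. This contradicts $\mathrm{val}(\kappa_0)\in[\![\lceil\kappa_0\rceil]\!]$. ∎

**Corollary 4.4.** *There is a fixed repository of two combinators and degree 2 for which the following hold.*

1. *Checking one fixed application is undecidable. This remains true for $\vdash^{\mathcal A}$, where $\mathcal A$ is the set of arrow-free ground types.*
2. *Size-bounded synthesis with $n=2$ is undecidable.*

*Proof.* Take combinators $F:\mathit{Twice}$ and $M:\mathit{Step}$, with labels as constructors. By Lemma 3.4, $F\,M$ has type $\tau_w$ iff (1) is solvable. The substitutions used for $w\in\mathrm{Acc}$ have $\mathcal A$-types as values. This gives (1).

For (2), take new constants $z,z'$ and use $F:\mathit{Twice}\cap(z\to z')$ and $M:\mathit{Step}\cap z$. Erasing $z$ and $z'$ shows that this does not affect whether $F\,M$ has type $\tau_w$, so (1) holds for this repository too. All paths of instances of $\mathit{Twice}$ and $\mathit{Step}$ have length at least 2. By Lemmas 3.5 and 3.6, $F\,M$ is therefore the only term with at most two combinator occurrences that has type $z'$. Use the goal $\tau_w\cap z'$. ∎

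Checking with a given level bound is decidable. Hence no computable function of the goal bounds the level needed to type $F\,M$.

## 5. Decidable Composition

Corollary 4.4 uses degree 2 and infinitely many arrow arguments. We show that removing either feature restores decidability.

### 5.1. Repositories of Degree One

Here instantiation is unrestricted. The point of degree 1 is that, if $[\rho]$ is a letter of a path of a combinator type, then all letters in the paths of $\rho$ are ground.

**Lemma 5.1.** *Let $\theta$ have degree at most 1, let $s$ be a stack, and let $e$ be an atom. Some ground instance of $\theta$ satisfies $S(\theta)\models s\cdot e$ iff there are $u\cdot e_0\in\mathbb P(\theta)$ and a factorization $s=s_1s_2$ with $|s_1|=|u|$ such that:*

1. *Either $e_0$ is a variable, or $e_0$ is $e$ and $s_2$ is empty.*
2. *At each position, $s_1$ and $u$ carry either the same constructor, or arguments $[m]$ and $[\rho]$.*
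3. *For every such pair $[m],[\rho]$ and every $v\cdot e_1\in\mathbb P(\rho)$: if $e_1$ is an atom then $m\models v\cdot e_1$, and if $e_1$ is the variable $e_0$ then $m\models vs_2\cdot e$.*

*Proof.* Suppose $S(\theta)\le\bar s\cdot e$. By Lemma 3.5 and equation (2), we have $S(u)\cdot x\sqsubseteq\bar s\cdot e$ for some $u\cdot e_0\in\mathbb P(\theta)$. Here $x$ is $e_0$ if $e_0$ is an atom, and $x\in\mathbb P(Se_0)$ otherwise. This gives conditions 1 and 2. It also gives $S(e_0)\le\bar s_2\cdot e$, and $m:S(\rho)$ for every pair $[m],[\rho]$. For $v\cdot e_1\in\mathbb P(\rho)$ the word $v$ is ground, so $S(\rho)\le v\cdot S(e_1)$. Condition 3 follows.

Conversely, each query $m\models vs_2\cdot e$ in condition 3 supplies a realization of $s_2$. The types in $v$ may be realized by themselves. Intersect these finitely many realizations argument by argument, or take any realization if there are no such queries. The result $\bar s_2$ is a realization of $s_2$. Shrinking an argument enlarges a path, so $m:v\bar s_2\cdot e$ holds for all these queries at once.

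Let $S$ send $e_0$, if it is a variable, to $\bar s_2\cdot e$. Let it send all other variables to $\omega$. By equation (2) and condition 3, each $m$ has every path of the corresponding $S(\rho)$ as a type, so $m:S(\rho)$. Hence $S(u)\bar s_2$ realizes $s$, and $S(\theta)\le S(u)\bar s_2\cdot e$. ∎

**Theorem 5.2.** *For repositories of degree at most 1, checking is PSPACE-complete and size-bounded synthesis is in PSPACE. Hardness holds for a fixed repository.*

*Proof.* By Lemma 3.6(3), it suffices to decide queries $m\models s\cdot e$ with $e$ an atom. If $m$ is an application, use Lemma 3.6(1). If $m$ is a combinator or a ground type, use Lemma 5.1 with $\theta=\Delta(m)$ or $\theta=m$, respectively. Choose the path existentially and a query from condition 3 universally.

To bound the running time, assign weights. A type weighs its size, a constructor letter weighs 1, and a combinator weighs the size of its type. An application weighs one more than its two parts together. The weight of a query is the total weight of its head and stack.

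Unfolding an application decreases the weight. A query in condition 3 consists of one item of $s_1$, a word $v$ lighter than $\theta$, and possibly $s_2$. So it too is lighter than the original query. The initial weight is polynomial, and the procedure runs in alternating polynomial time, hence in PSPACE. For size-bounded synthesis, first guess the term.

For hardness, use constructors $t,f$ and the repository
$$\begin{gathered}\mathit{Ex}:(t(\alpha)\to\alpha)\cap(f(\alpha)\to\alpha),\qquad\mathit{All}:t(\alpha)\cap f(\alpha)\to\alpha,\\ \mathit{Or}:(\alpha\to\omega\to\alpha)\cap(\omega\to\alpha\to\alpha),\qquad\mathit{And}:\alpha\to\alpha\to\alpha,\\ \mathit{Skip}:(\alpha\to t(\alpha))\cap(\alpha\to f(\alpha)),\qquad\mathit{Pos}:t(\alpha),\qquad\mathit{Neg}:f(\alpha).\end{gathered}$$
Let $x\in\{t,f\}^*\cdot a$ and $b\in\{t,f\}$. Lemma 5.1 gives the following facts.

- $\mathit{Ex}\,E:x$ iff $E:tx$ or $E:fx$. Similarly, $\mathit{All}\,E:x$ iff both hold.
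- $\mathit{Or}$ and $\mathit{And}$ take the disjunction and conjunction of their two arguments at $x$.
- $\mathit{Skip}\,E:bx$ iff $E:x$.
- $\mathit{Pos}:bx$ iff $b=t$, and $\mathit{Neg}:bx$ iff $b=f$.

Take a quantified Boolean formula $Q_1p_1\cdots Q_np_n.\psi$ with $\psi$ in negation normal form. Translate its quantifiers and connectives to the corresponding combinators. Translate $p_i$ and $\neg p_i$ to $n-i$ applications of $\mathit{Skip}$ to $\mathit{Pos}$ and $\mathit{Neg}$, respectively. The resulting term has type $a$ iff the formula is true. ∎

### 5.2. Instantiation with Finitely Many Arguments

We now allow any degree. We use the decidability of weak monadic second-order logic with finitely many successors, WS$k$S [TW68, Don70]. In this logic, element variables range over words and set variables over finite sets of words. Appending a fixed letter is a primitive operation.

**Theorem 5.3.** *Given $\Delta$, $E$, $\tau$ and a finite set $\mathcal A$ of ground types, it is decidable whether $\Delta\vdash^{\mathcal A}E:\tau$. Hence size-bounded synthesis is decidable for $\vdash^{\mathcal A}$.*

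*Proof.* **Representing substitutions.** By erasure, only finitely many constants and constructors matter. Let $\Lambda$ consist of these constructors and the letters $[\sigma]$ with $\sigma\in\mathcal A$. A *data path* is $u\cdot e$ with $u\in\Lambda^*$ and $e$ an atom.

Represent data paths as reversed words. They form a definable set, and prefixing a letter becomes a successor operation. All quantifiers below are relativized to data paths.

A valuation $\eta$ assigns a finite set of data paths to each type variable. It induces the permitted substitution $\alpha\mapsto\bigcap\eta(\alpha)$, which we also denote by $\eta$. Call $\eta$ *closed* if $\bigcap\eta(\alpha)\le x$ implies $x\in\eta(\alpha)$ for every data path $x$.

Every $\mathcal A$-type is the intersection of the data paths above it, because its own paths are data paths. By Lemma 3.5, there are only finitely many data paths above it. So every permitted substitution is induced, up to $=$, by a closed valuation.

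**The formulas.** We now allow types with variables as items, and we use type variables as set variables. For an atom $e$, the notation $x\in e$ means $x=e$. We define formulas $H(m,\tau)$ and $H(m,s,x)$ by mutual recursion.

If $m$ and $\tau$ are both ground types, $H(m,\tau)$ is the truth value of $m\le\tau$. This is computable by Lemma 3.5. Otherwise,
$$H(m,\tau)=\bigwedge_{u\cdot e\in\mathbb P(\tau)}\forall x\,\big(x\in e\Rightarrow H(m,u,x)\big).$$
For terms,
$$H(E\,E',s,x)=H(E,[E']s,x),\qquad H(C,s,x)=\exists\vec\alpha\ H(\theta,s,x),$$
where $\theta$ is a copy of $\Delta(C)$ with fresh variables $\vec\alpha$.

For a type $\sigma$, the formula $H(\sigma,s,x)$ is the disjunction, over $u\cdot e\in\mathbb P(\sigma)$, of
$$\begin{aligned}&\bigvee_{v\in\Lambda^{|s|-|u|}}\big(\mathrm{Fit}(s,uv)\wedge vx\in e\big)&&\text{if }|u|\le|s|,\\ &\bigvee_{v\in\Lambda^{|u|-|s|}}\big(\mathrm{Fit}(sv,u)\wedge\exists y\,(x=vy\wedge y\in e)\big)&&\text{if }|u|>|s|.\end{aligned}$$
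Here $\mathrm{Fit}$ is a conjunction over the positions of two words of equal length. Equal constructors contribute *true*. A pair $[m],[\rho]$ contributes $H(m,\rho)$. Any other pair contributes *false*.

**Termination.** Give ground types and constructor letters weight 0, and other types their size. Give $C$ weight $|\Delta(C)|+1$, and give an application one more than the weight of its parts. The weight of a call is the total weight of its arguments.

No recursive call increases the weight. Every call made by $H(m,s,x)$ decreases it, unless $m$ is a ground type. In that case the calls have the form $H(m',\rho)$ with $\rho$ ground. Each of these is either evaluated directly, or calls only formulas $H(m',u,y)$ in which $m'$ is not a ground type. So the recursion is well founded.

**Correctness.** We prove two statements by induction on the recursion.

- *Soundness.* Under any $\eta$, $H(m,\tau)$ implies $\eta m:\eta\tau$, and $H(m,s,x)$ implies $\eta m\models\eta s\cdot x$.
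- *Completeness.* Under closed $\eta$, the converse implications hold.

Here $\eta$ leaves terms unchanged.

By equation (2), $\eta\tau$ equals the intersection of the paths $\eta u\cdot x$ with $u\cdot e\in\mathbb P(\tau)$ and $x\in e$. With Lemma 3.6(3), this handles $H(m,\tau)$. Applications and combinators are handled by Lemma 3.6(1) and (2). For completeness, choose closed sets as the witnesses $\vec\alpha$.

It remains to treat $H(\sigma,s,x)$. For soundness, suppose first that $|u|\le|s|$. Then $\eta\sigma\le(\eta u)v\cdot x$, and by induction $(\eta u)v$ realizes $\eta s$. Suppose next that $|u|>|s|$. Then $\eta\sigma\le\eta u\cdot y$. By induction, the first $|s|$ letters of $\eta u$ realize $\eta s$, and its remaining letters followed by $y$ form a subtype of $vy=x$. In both cases $\eta\sigma\models\eta s\cdot x$.

For completeness, let $\eta\sigma\le\bar s\cdot x$, where $\bar s$ realizes $\eta s$. By Lemma 3.5, equation (2) and closedness, there are $u\cdot e\in\mathbb P(\sigma)$ and a data path $z\in e$ with $\eta u\cdot z\sqsubseteq\bar s\cdot x$.

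- If $|u|\le|s|$, write $z=vz'$ with $|v|=|s|-|u|$. Then $z\sqsubseteq vx$, so $vx\in e$ by closedness.
- If $|u|>|s|$, write $x=vy$ with $|v|=|u|-|s|$. Then $z\sqsubseteq y$, so $y\in e$ by closedness.

In both cases, the comparisons of the other letters give the required $\mathrm{Fit}$ formula by induction.

Finally, $H(E,\tau)$ is a sentence, since $\tau$ is ground. It is true exactly when $\Delta\vdash^{\mathcal A}E:\tau$. ∎

### 5.3. Mixin Chains

Suppose the combinators are divided into classes and mixins. A *chain* is a term $M_n(\cdots(M_1\,C))$, where $C$ is a class and the $M_i$ are mixins. *Chain synthesis* asks whether some chain, of any length, has the goal type.

A repository of degree at most 1 is *non-erasing* if $|v|\le|u|$ whenever $[\rho]u\cdot\alpha$ is a path of a mixin type and $v\cdot\alpha\in\mathbb P(\rho)$. The translated repositories of [BCD+18] are non-erasing, and so is their example with encryption, signatures and time stamps. A decryption mixin, which removes a constructor, would be erasing.

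**Theorem 5.4.**

1. *For non-erasing repositories, chain synthesis is in EXPSPACE, and the solutions form an effectively regular language.*
2. *For a fixed repository of degree 1, chain synthesis is undecidable, even with arrow-free instantiation.*

*Proof.* (1) Consider the letters and atoms in the paths of the goal $\tau$, and in the paths of the first arguments $\rho$ of mixin paths. These letters are ground. Let $X$ be the set of paths formed from them whose length is at most the input size. Then $X$ has exponential size and contains $\mathbb P(\tau)$. For a chain $E$, put $T(E)=\{x\in X\mid E:x\}$.

For $x\in X$, apply Lemma 5.1 to the query $M\models[E]x$. Every resulting query with head $E$ concerns a path in $X$, because the repository is non-erasing. The other queries involve only ground types. Thus $T(M\,E)$ can be computed from $M$ and $T(E)$ in exponential space.

These sets are the states of a finite automaton that reads chains. It accepts when $\mathbb P(\tau)\subseteq T(E)$. Its nonemptiness can be tested in exponential space.

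(2) Take the class $C:o\to\lceil\kappa_+\rceil$ and, for each instruction $\iota$, the mixin
$$M_\iota:(o\to\mathrm{post}_\iota(\beta,\gamma))\to o\to\mathrm{pre}_\iota(\beta,\gamma).$$
By (3), an accepting run from $\kappa(w)$ gives a chain of type $o\to\lceil\kappa(w)\rceil$, using arrow-free instances.

Conversely, let $\kappa$ be reachable from $\kappa(w)$, and suppose a chain has type $o\to\lceil\kappa\rceil$. We show by induction on the chain that $\kappa$ reaches $\kappa_+$. If the chain is $C$, then by Lemma 3.5 $\kappa$ has the state of $\kappa_+$, so $\kappa=\kappa_+$.

Suppose the chain is $M_\iota\,E$. By Lemmas 3.4 and 3.5, there is a nonempty finite family $(\sigma_j,\tau_j)$ such that $E:o\to\mathrm{post}_\iota(\sigma_j,\tau_j)$ for all $j$, and $\bigcap_j\mathrm{pre}_\iota(\sigma_j,\tau_j)\le\lceil\kappa\rceil$. Put $\sigma=\bigcap_j\sigma_j$ and $\tau=\bigcap_j\tau_j$. By distributivity,
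$$E:o\to\mathrm{post}_\iota(\sigma,\tau),\qquad\mathrm{pre}_\iota(\sigma,\tau)\le\lceil\kappa\rceil.$$
Comparing paths shows that $\iota$ applies to $\kappa=(p,ax,by)$, and that $\sigma\le x::\omega$ and $\tau\le y::\omega$. By (3), $E$ has type $o\to\lceil\kappa'\rceil$, where $\kappa'$ is the successor of $\kappa$. The induction hypothesis applies.

So the goal has a solution iff $w\in\mathrm{Acc}$, and $\mathrm{Acc}$ is undecidable. ∎

## 6. Set-Theoretic Types

Set-theoretic types are the regular trees generated by
$$\tau::=b\mid\alpha\mid\tau\times\tau\mid\tau\to\tau\mid\tau\cup\tau\mid\neg\tau\mid0$$
in which every infinite branch meets infinitely many products or arrows. The basic types $b$ include a singleton type for each constant. We write $\omega$ for $\neg0$, and define $\cap$ by De Morgan's law.

We use two standard facts [FCB08, CX11].

- Subtyping is preserved by substitution.
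- On ground types, subtyping is inclusion in the following model. The domain $D$ is generated by constants, pairs, and finite relations $R\subseteq D\times(D\cup\{\Omega\})$. Products and connectives have their usual meaning. The type $\sigma\to\tau$ consists of the relations $R$ such that $(d,d')\in R$ and $d\in[\![\sigma]\!]$ imply $d'\in[\![\tau]\!]$. The error $\Omega$ belongs to no type.

Interpret a type with variables by first replacing them with $0$. This interpretation shows that semantic subtyping is admissible. So Theorem 4.3 already applies to it.

Castagna et al. [CNXA15] need to solve two problems, which we state with all variables open to instantiation.

- The *instance problem* asks whether $\bigcap_{S\in\mathcal S}S(\varphi)\le\tau$ for some nonempty finite $\mathcal S$.
- The *application problem* asks whether an application is typable at all. That is, it asks whether (1) has a solution with nonempty $\mathcal S,\mathcal S'$ and $\tau=\omega$.

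### 6.1. Undecidability

**Lemma 6.1.** *A function of type $\sigma\to\tau$ can be applied to an argument of type $\rho$ iff*
$$\bigcap_{S\in\mathcal S'}S(\rho)\le\bigcup_{S\in\mathcal S}S(\sigma)$$
*for some nonempty finite sets $\mathcal S,\mathcal S'$ of ground substitutions.*

*Proof.* Since subtyping is preserved by substitution, ground substitutions suffice in (1). Let $\rho'$ denote the left-hand side above. If the inclusion holds, no relation in $\bigcap_{S\in\mathcal S}S(\sigma\to\tau)$ maps an element of $\rho'$ to $\Omega$. All these relations therefore lie in $\rho'\to\omega$. If the inclusion fails at $d$, the relation $\{(d,\Omega)\}$ lies in that intersection but not in $\rho'\to\omega$. ∎

**Theorem 6.2.** *The application problem is undecidable in each of the following cases.*

1. *The function type is fixed. Both types are finite and are built from basic types, variables, $\omega$, $\times$, $\to$ and $\cap$.*
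2. *The function type is a fixed $\sigma\to o$, where $\sigma$ is arrow-free and has one variable. The argument type is arrow-free and ground.*

*The instance problem is also undecidable, for a fixed $\varphi$ and ground $\tau$.*

*Proof.* (1) Use the encoding of Section 4, with $\langle\ell:\tau\rangle\equiv\ell\to\tau$. Take the function type $\sigma\to o$ and the argument type $\rho_w$, where
$$\sigma\equiv(\alpha\to\alpha)\times(\alpha\times(\alpha\to o)),\qquad\rho_w\equiv\mathit{Step}\times\big((\omega\to o)\times((\lceil\kappa(w)\rceil\to o)\to o)\big).$$
We use the notation of the proof of Theorem 4.3. If $w\in\mathrm{Acc}$, then $\bigcap_iS_i(\rho_w)\le\sigma[\alpha:=A]$.

If $w\in\mathrm{Rej}$, consider the value $(g,(k_{n+1},\mathrm{fun}\{(k_0,d_-)\}))$. It lies in every instance of $\rho_w$, because $k_0\notin[\![\lceil\kappa(w)\rceil\to o]\!]$. Suppose it lay in $\sigma[\alpha:=\theta]$. Its first two components would force $k_0\in[\![\theta]\!]$, and its third would then force $d_-\in[\![o]\!]$. This is false. Lemma 6.1 and recursive inseparability finish this case.

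(2) Redefine the encoding by $a::\tau\equiv a\times\tau$ and $K(p,\sigma,\tau)\equiv p\times(\sigma\times\tau)$. Represent stacks and configurations by the corresponding nested pairs. Both (3) and $(*)$ remain true. Lists are nested pairs ending in a constant $\mathit{nil}$.

Let $\mathrm{Stuck}$ be the union of the types $K(p,a::\omega,b::\omega)$ over the triples that have no instruction. Define
$$\begin{aligned}W\equiv\ &\big(\mathrm{Stuck}\times(\omega\times\omega)\big)\\ &\cup\ \textstyle\bigcup_\iota\big(\mathrm{pre}_\iota(\alpha,\omega)\times(\neg\mathrm{post}_\iota(\alpha,\omega)\times\omega)\big)\\ &\cup\ \textstyle\bigcup_\iota\big(\mathrm{pre}_\iota(\omega,\alpha)\times(\neg\mathrm{post}_\iota(\omega,\alpha)\times\omega)\big),\\ \sigma\equiv\ &\mu X.\ W\cup(\omega\times X),\\ \rho_w\equiv\ &\lceil\kappa(w)\rceil\times\big(\mu Y.\ (\lceil\kappa_+\rceil\times\mathit{nil})\cup(\omega\times Y)\big).\end{aligned}$$
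The values of $\rho_w$ are the lists $d_0,\dots,d_m$ with $m\ge1$, $d_0\in[\![\lceil\kappa(w)\rceil]\!]$ and $d_m\in[\![\lceil\kappa_+\rceil]\!]$. A list lies in an instance of $\sigma$ iff one of its suffixes lies in that instance of $W$. Informally, $\alpha$ then witnesses an incorrect step.

If $w\in\mathrm{Acc}$, take the list of values of an accepting run with at least one step. It lies in $\rho_w$. None of its entries is stuck, so by $(*)$ it lies in no instance of $\sigma$. The application is not typable.

If $w\in\mathrm{Rej}$, let the run be $\kappa_0,\dots,\kappa_n$. For each $\kappa_i=(p,ax,by)$, take the two substitutions $\alpha\mapsto x::\omega$ and $\alpha\mapsto y::\omega$. We claim that these finitely many instances of $\sigma$ cover $\rho_w$.

Let $d_0,\dots,d_m$ be a list in $\rho_w$. Choose the largest $i\le\min(m,n)$ such that $d_j\in[\![\lceil\kappa_j\rceil]\!]$ for all $j\le i$. The state of $\kappa_i$ is not that of $\kappa_+$, so $i<m$. If $i=n$, then $d_i\in[\![\mathrm{Stuck}]\!]$, and the list is covered. Otherwise some $\iota$ takes $\kappa_i=(p,ax,by)$ to $\kappa_{i+1}$. Then $d_i$ lies in $\mathrm{pre}_\iota(x::\omega,y::\omega)$, while $d_{i+1}$ lies outside
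$$\lceil\kappa_{i+1}\rceil=\mathrm{post}_\iota(x::\omega,\omega)\cap\mathrm{post}_\iota(\omega,y::\omega).$$
So the suffix starting at $d_i$ lies in one of the two instances of $W$ chosen for $\kappa_i$. The application is typable, and inseparability gives undecidability.

Since $\rho_w$ is ground, this application problem is also the instance problem for $\varphi\equiv\sigma\to o$ and $\tau\equiv\rho_w\to\omega$. ∎

With given numbers of instances, both problems reduce to tallying. Consequently there is no computable bound on the number of instances needed, and no halting criterion makes the procedure of [CNXA15] both terminating and complete.

### 6.2. Lists of Constants

The arguments in Theorem 6.2(2) are lists of pairs of lists. For flat lists, the number of instances can be bounded.

A nondeterministic finite automaton is *$k$-explorable* if there is a strategy that moves $k$ tokens along its transitions as the input arrives letter by letter, so that some token is in an accepting state whenever the word read so far is in the language. It is *explorable* if it is $k$-explorable for some $k$. Hazard, Idir and Kuperberg [HIK26] prove that explorability is decidable in EXPTIME.

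**Theorem 6.3.** *Let $B$ be a finite set of constants other than $\mathit{nil}$, and let $\rho$ be a ground type whose values are lists over $B$. Given $B$, $\rho$ and any type $\sigma\to\tau$, the application problem is decidable in doubly exponential time.*

*Proof.* The *profile* of a value under a ground substitution $S$ is the set of subterms $\theta$ of $\sigma$ and $\rho$ such that the value lies in $S(\theta)$. Recursion in types is guarded by products and arrows. So the profile of a constant is determined by the constant and by which variables contain it. The profile of a pair is determined by the profiles of its components and by which variables contain the pair.

Construct an automaton $N$ that reads the list $b_1,\dots,b_n$ as the word $\mathit{nil}\,b_n\cdots b_1$. On the first letter, it guesses which variables contain each constant of $B\cup\{\mathit{nil}\}$, and stores this guess. On each later letter, it guesses which variables contain the list read so far. Its state records the resulting profile. It accepts if that profile contains both $\sigma$ and $\rho$. Ill-formed words lead to a rejecting sink.

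The automaton has exponential size. It accepts only lists of $\rho$, since membership in the ground type $\rho$ does not depend on the guesses. We claim that $k$ instances of $\sigma$ cover $\rho$ iff $N$ accepts every list of $\rho$ and is $k$-explorable.

Given a cover by $S_1,\dots,S_k$, let token $j$ make its guesses according to $S_j$. This proves one direction.

Conversely, the token game is a finite safety game once the subset automaton of $N$ is included in its positions. A winning strategy can therefore be implemented by a deterministic finite automaton. For each token $j$ and variable $\alpha$, the lists that token $j$ assigns to $\alpha$ form a regular set.

Such a set is the denotation of a recursive type. For each state $q$ of the strategy automaton, let $X_q$ be the union of the types $b\times X_{q'}$ over transitions $q'\xrightarrow{b}q$ with $b\in B$. Add $\mathit{nil}$ to $X_q$ if the first letter $\mathit{nil}$ leads to $q$.

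Let $S_j(\alpha)$ be the union of the $X_q$ in which token $j$ assigns the current list to $\alpha$, together with the constants of $B$ that it assigned to $\alpha$. By induction on lists, token $j$ records the true profile under $S_j$. Every list of $\rho$ is accepted by some token, so it lies in some $S_j(\sigma)$. This proves the claim.

By Lemma 6.1, it remains to test a language inclusion and the explorability of $N$. Both tests take time exponential in the size of $N$. ∎

## 7. Conclusion and Future Work

With intersection introduction and unrestricted instantiation, a single application already has an undecidable typing problem. For set-theoretic types this settles the decidability question of [CNXA15]. For composition synthesis it shows that a bound on program size cannot, in general, replace the bound on level.

That replacement is possible for repositories of degree 1, and for arbitrary repositories when instantiations have finitely many arrow arguments. Degree 2 together with arbitrary arrow-free arguments is already undecidable. For non-erasing mixin chains, neither bound is needed.

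We have not determined the exact complexities in Theorems 5.3, 5.4(1) and 6.3. In particular, the procedure of Theorem 5.3 relies on a logic of non-elementary complexity. We also leave open whether Theorem 4.3 holds when both types have only one variable.

## References

- **[BCD83]** H. Barendregt, M. Coppo, M. Dezani-Ciancaglini. A filter lambda model and the completeness of type assignment. *J. Symbolic Logic* 48(4), 1983.
- **[BCD+18]** J. Bessai, T.-C. Chen, A. Dudenhefner, B. Düdder, U. de'Liguoro, J. Rehof. Mixin composition synthesis based on intersection types. *LMCS* 14(1:18), 2018.
- **[BDG+19]** N. Bertrand, M. Dewaskar, B. Genest, H. Gimbert, A. Godbole. Controlling a population. *LMCS* 15(3), 2019.
- **[BN01]** F. Baader, P. Narendran. Unification of concept terms in description logics. *J. Symbolic Computation* 31(3), 2001.
- **[CLN24]** G. Castagna, M. Laurent, K. Nguyen. Polymorphic type inference for dynamic languages. *POPL*, 2024.
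- **[CNXA15]** G. Castagna, K. Nguyen, Z. Xu, P. Abate. Polymorphic functions with set-theoretic types. Part 2: Local type inference and type reconstruction. *POPL*, 2015.
- **[CX11]** G. Castagna, Z. Xu. Set-theoretic foundation of parametric polymorphism and subtyping. *ICFP*, 2011.
- **[DH92]** M. Dezani-Ciancaglini, J. R. Hindley. Intersection types for combinatory logic. *Theoretical Computer Science* 100(2), 1992.
- **[DMR17]** A. Dudenhefner, M. Martens, J. Rehof. The algebraic intersection type unification problem. *LMCS* 13(3:9), 2017.
- **[DMRU12]** B. Düdder, M. Martens, J. Rehof, P. Urzyczyn. Bounded combinatory logic. *CSL*, 2012.
- **[Don70]** J. Doner. Tree acceptors and some of their applications. *J. Computer and System Sciences* 4(5), 1970.
- **[FCB08]** A. Frisch, G. Castagna, V. Benzaken. Semantic subtyping: Dealing set-theoretically with function, union, intersection, and negation types. *J. ACM* 55(4), 2008.
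- **[HIK26]** E. Hazard, O. Idir, D. Kuperberg. Explorable parity automata. *LMCS* 22(4:17), 2026. arXiv:2410.23187.
- **[LN26]** M. Laurent, K. Nguyen. Implementing set-theoretic types. *Proc. ACM Program. Lang.* 10 (OOPSLA2), 2026.
- **[LP49]** S. Linial, E. Post. Recursive unsolvability of the deducibility, Tarski's completeness, and independence of axioms problems of propositional calculus. *Bull. AMS* 55, 1949.
- **[Reh13]** J. Rehof. Towards combinatory logic synthesis. *BEAT*, 2013.
- **[Rog67]** H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
- **[TA06]** T. Terauchi, A. Aiken. On typability for rank-2 intersection types with polymorphic recursion. *LICS*, 2006.
- **[TW68]** J. W. Thatcher, J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. *Mathematical Systems Theory* 2(1), 1968.
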